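\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp estimates for reversible Markov processes]{Sharp $A_\infty$, $L\log L$ and Gehring estimates for reversible Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sharp reverse H\"older and John--Nirenberg inequalities on an interval come from Bellman functions that are only locally concave. Their proofs therefore need averages that move continuously, and for martingales with jumps the inequalities are false. We show that continuity can be replaced by reversibility. For every ergodic symmetric Markov semigroup on a probability space, the reverse H\"older inequalities for $A_p$ and $A_\infty$ weights, the $L\log L$ bound with constant $e$, and the integral John--Nirenberg inequality hold with exactly the one-dimensional constants. Gehring's lemma holds as well. No doubling, curvature or bound on the jumps is assumed.

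For reversible evolutions whose generator may depend on time, we find the exact Gehring exponent for all $p\ge1$. It equals the one-dimensional exponent when that is at least $p+1$, then follows a different formula, and beyond an explicit threshold there is no self-improvement. The main tool is the global monotonicity of the gradient of a Bellman function on its non-convex domain.
\end{abstract}

\maketitle

\section{Definitions and Main Results.}

Throughout, $(X,m)$ is a standard probability space, and a \emph{weight} is a measurable function with $0<w<\infty$ almost everywhere. We write $\|w\|_z=(\int w^z\,dm)^{1/z}$ and $\|w\|_0=\exp\int\log w\,dm$. A Markov kernel $R$ on $X$ is \emph{reversible} if the measure $m(dx)R(x,dy)$ is symmetric. The role of averages over intervals will be played by the following operators.

\begin{definition}
A \emph{reversible flow} is a family $(P_t)_{t>0}$ of Markov kernels preserving $m$ such that:
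\begin{enumerate}
\item[(F1)] for bounded $f$, the map $t\mapsto P_tf$ is locally Lipschitz from $(0,\infty)$ to $L^2(m)$, and it tends to $f$ as $t\to0$ and to $\int f\,dm$ as $t\to\infty$;
\item[(F2)] every compact subinterval of $(0,\infty)$ has arbitrarily fine partitions $(t_j)$ for which $P_{t_{j+1}}=R_jP_{t_j}$ with reversible kernels $R_j$.
\end{enumerate}
A \emph{reversible semigroup} is a strongly continuous semigroup of reversible kernels whose only invariant functions are the constants.
\end{definition}

By the spectral theorem, a reversible semigroup is a reversible flow. Given a flow, put
\begin{gather*}
[w]_{A_\ell}=\sup\, P_tw\,\bigl(P_tw^{-\frac1{\ell-1}}\bigr)^{\ell-1},\qquad
[w]_{A_\infty}=\sup\, P_tw\;e^{-P_t\log w},\\
[w]_{RH_p}=\sup\frac{(P_tw^p)^{1/p}}{P_tw},\qquad
[w]_{RH_1}=\sup\Bigl(\frac{P_t(w\log w)}{P_tw}-\log P_tw\Bigr),\\
\|f\|_{bmo}^2=\sup\,\bigl(P_t(f^2)-(P_tf)^2\bigr).
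\end{gather*}
Here $1<\ell,p<\infty$, and $\sup$ means the supremum over $t>0$ of the essential supremum over $X$. All functions to which $P_t$ is applied are assumed to be integrable.

For averages over intervals, the sharp estimates for these classes are known. D'Apuzzo and Sbordone \cite{DS} and Korenovskii \cite{Ko} found the best exponent in Gehring's lemma \cite{G}, which answered the one-dimensional case of a question of Bojarski \cite{Bo}. Vasyunin \cite{V1,V2} found the best reverse H\"older constants, and Slavin and Vasyunin \cite{SV1} the best integral John--Nirenberg inequality. Beznosova and Reznikov \cite{BR} settled the limiting class $RH_1$ and proved that $[w]_{RH_1}\le e[w]_{A_\infty}$.

Away from the line, these constants survive when the averages come from a process with continuous paths. Slavin and Zatitskii \cite{SZ} transferred them to the heat and Poisson kernels on $\R^n$. When there are jumps, the picture changes. On trees the John--Nirenberg constants degenerate with the regularity of the tree \cite{SV2}. For general martingales the $A_\ell$ condition does not self-improve \cite{BL}, and the positive results assume a bound on the jumps \cite{DM}. Continuity of paths is also used in \cite{JM} for the interpolation of the space $bmo$.

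We ask what remains true for a reversible process with arbitrary jumps.

\medskip
\noindent{\bf One notation for all the classes.} Fix $p\ge0$ and $r\le p$. For a compactly supported probability measure $\nu$ on $\R$ let
$$
N_\nu(z)=\frac1z\log\int e^{zx}\,d\nu(x),\qquad
\osc_{r,p}(\nu)=\frac{N_\nu(p)-N_\nu(r)}{p-r},
$$
both extended by continuity to $z=0$ and to $r=p$. Let $V$ be the space of solutions of $g'''-(p+r)g''+prg'=0$. It is invariant under translations. It is spanned by $1,e^{rx},e^{px}$, with the usual change when two of $0,r,p$ coincide. The pair $(N_\nu(r),\osc_{r,p}(\nu))$ and the restriction of $\nu$ to $V$ determine each other. We use the resulting formula for $\osc_{r,p}(\nu)$ whenever $V\subset L^1(\nu)$.

Let $\nu_{t,x}$ be the law of $\log w$ under $P_t(x,\cdot)$, and set $[w]_{r,p}=\sup\osc_{r,p}(\nu_{t,x})$. Then
\begin{gather*}
[w]_{0,0}=\tfrac12\|\log w\|_{bmo}^2,\qquad [w]_{0,1}=\log[w]_{A_\infty},\qquad
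[w]_{-\frac1{\ell-1},1}=\tfrac{\ell-1}{\ell}\log[w]_{A_\ell},\\
[w]_{1,1}=[w]_{RH_1},\qquad [w]_{1,p}=\tfrac1{p-1}\log[w]_{RH_p}.
\end{gather*}
The extremal weight on $(0,1)$ is $x^{-1/q}$, where $q>p$. Its logarithm has the exponential law with rate $q$, for which $N(z)=\int_0^1(q-\theta z)^{-1}d\theta$. The oscillation of this law is
\begin{equation}\label{k}
k_{r,p}(q)=\int_0^1\frac{\theta\,d\theta}{(q-\theta r)(q-\theta p)},
\end{equation}
which decreases from $\infty$ to $0$ as $q$ runs over $(p,\infty)$.

\begin{theorem}[Main result 1: the one-dimensional constants]\label{T1}
Let $(P_t)$ be a reversible flow, let $q>p$, and suppose that $[w]_{r,p}\le k_{r,p}(q)$. If $p<s<q$ and $s\ge p+r$, then
\begin{equation}\label{main}
\|w\|_s\le\frac{(1-p/q)^{1/p}}{(1-s/q)^{1/s}}\,\|w\|_p,
\end{equation}
where the numerator is $e^{-1/q}$ if $p=0$. The constant is the best possible, and no constant works for $s\ge q$, even among reversible semigroups on finite sets.
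\end{theorem}

For $A_\ell$, $A_\infty$ and $bmo$ we have $r\le0$, so the condition $s\ge p+r$ is automatic. In particular, the inequalities of \cite{BR} and \cite{SV1} hold unchanged.

\begin{corollary}\label{C}
The following inequalities hold for every reversible flow, and they are sharp.
\begin{enumerate}
\item[(a)] Let $[w]_{A_\infty}\le Q$, where $Q>1$, and $\int w\,dm=1$. If $\gamma\in(0,1)$ solves $\gamma-\log\gamma=1+\log Q$, then
$$
\int w\log w\,dm\le\frac1\gamma-1+\log\gamma .
$$
The right-hand side is at most $eQ$, and it is asymptotic to $eQ$ as $Q\to\infty$.
\item[(b)] If $\|f\|_{bmo}\le1$ and $\int f\,dm=0$, then $\displaystyle\int e^{sf}dm\le\frac{e^{-s}}{1-s}$ for $0<s<1$.
\end{enumerate}
\end{corollary}

\noindent{\bf The Gehring lemma.} For the classes $RH_p$ the condition $s\ge p+1$ is a real restriction. Let $K>1$ if $p>1$, and $K>0$ if $p=1$. The one-dimensional Gehring exponent $q(p,K)$ is the root $q>p$ of
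$$
\frac{(q-1)^p}{q^{p-1}(q-p)}=K^p\quad(p>1),\qquad\quad \frac1{q-1}-\log\frac q{q-1}=K\quad(p=1).
$$
It equals $p+1$ at $K=K_p$, where $K_p=p(p+1)^{-(p-1)/p}$ for $p>1$ and $K_1=1-\log2$. Define
$$
q_*=\begin{cases}
q(p,K), & K\le K_p,\\
\max\{p,\ (p/K)^{p/(p-1)}\}, & K>K_p,\ p>1,\\
\max\{1,\ e^{1-K}\}, & K>K_1,\ p=1.
\end{cases}
$$

\begin{theorem}[Main result 2: sharp Gehring lemma for reversible flows]\label{T2}
Let $p\ge1$. If $p<s<q_*$, there is $C=C(p,K,s)$ such that
$$
[w]_{RH_p}\le K\quad\Longrightarrow\quad\|w\|_s\le C\|w\|_p
$$
for every reversible flow. If $s>q_*$, there is no such constant, even for flows on finite sets.
\end{theorem}

For example, if $p=2$, the exponent is $1+K/\sqrt{K^2-1}$ for $K^2\le4/3$ and $4/K^2$ for $4/3\le K^2<2$. For $K^2\ge2$ there is no gain. If $p=1$, the exponent of \cite{BR} is correct up to $K=1-\log 2$, and the gain disappears at $K=1$.

The examples with no gain have generators that depend on time. This is unavoidable.

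\begin{theorem}[Main result 3: Gehring lemma for reversible semigroups]\label{T3}
For every $p\ge1$ and every $K$ there are $s>p$ and $C$, depending only on $p$ and $K$, such that $[w]_{RH_p}\le K$ implies $\|w\|_s\le C\|w\|_1$ for every reversible semigroup.
\end{theorem}

Our conclusions concern the measure $m$, which plays the part of the base interval. We do not assert them for the individual measures $P_t(x,\cdot)$. For semigroups with $K>K_p$, the best exponent is greater than $p$ and lies between $q_*$ and $q(p,K)$, but we do not determine it. Averages over cubes or balls do not form a reversible flow, so we do not answer Bojarski's question for them. For cubes, a dimension-free but not sharp John--Nirenberg inequality was recently proved by Xie \cite{X}.

\medskip
\noindent{\bf The idea of the proof.} The one-dimensional Bellman function $B$ is defined on a non-convex plane domain. A jump from $U$ to $U'$ may cross the complement of the domain, and then $B(U')$ can lie above the tangent plane at $U$. Reversibility pairs this jump with the opposite one. For the pair we need only
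\begin{equation}\label{idea}
\bigl(\nabla B(U)-\nabla B(U')\bigr)\cdot(U-U')\le0 .
\end{equation}
On a convex domain \eqref{idea} is equivalent to concavity. On our domain it is weaker, and we show that it holds for \emph{all} pairs of points when $s\ge p+r$. Symmetrization of jumps is a familiar device for powers and exponentials of a single function, as in the Stroock--Varopoulos inequality and in \cite{AS,BBL}. The new ingredient is \eqref{idea}.

\medskip
\noindent{\bf A technical lemma.} We need the fact that truncation does not increase the constants. It goes back to \cite{RVV}, and to \cite{BR} for $RH_1$. A short proof is given in Section \ref{s:trunc}.

\begin{lemma}\label{trunc}
Let $T(x)=\min\{\max\{x,a\},b\}$, where $-\infty\le a<b\le\infty$. If $V\subset L^1(\nu)$ and $\tilde\nu$ is the image of $\nu$ under $T$, then $\osc_{r,p}(\tilde\nu)\le\osc_{r,p}(\nu)$.
\end{lemma}

\section{Applications.}

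\subsection{Nonlocal parabolic equations}
Let $D\subset\R^n$ be a bounded open set with normalized Lebesgue measure. Let $j$ be a positive symmetric measurable function on $D\times D$ with $\iint|x-y|^2j(x,y)\,dx\,dy<\infty$. Then $\frac12\iint(f(x)-f(y))^2j(x,y)\,dx\,dy$ is a Dirichlet form that vanishes only on constants. So it generates a reversible semigroup \cite{FOT}, which gives the weak solutions of
\begin{equation}\label{nl}
\partial_tu(t,x)=\int_D\bigl(u(t,y)-u(t,x)\bigr)j(x,y)\,dy .
\end{equation}
The case $(r,p)=(0,1)$, $q=1/(1-\gamma)$ of Theorem \ref{T1} reads as follows.

\begin{theorem}\label{app}
Let $u$ and $v$ solve \eqref{nl} with integrable initial data $w$ and $\log w$. Suppose that $u\le Qe^v$ for all $t>0$, and let $\gamma$ be as in Corollary \ref{C}. Then
$$
\|w\|_s^s\le\frac{\gamma^s}{1-s(1-\gamma)}\,\|w\|_1^s,\qquad 1<s<\frac1{1-\gamma}.
$$
\end{theorem}

Neither the range nor the constant depends on $n$, $D$ or $j$. No ellipticity of $j$ and no Harnack inequality is needed.

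\subsection{The Robin problem for elliptic equations}
Let $\Omega$ be a bounded Lipschitz domain and $L=-\operatorname{div}A\nabla$, where $A$ is real, symmetric, bounded, measurable and uniformly elliptic. Let $P_tf$ be the boundary trace of the solution of
$$
Lu=0\ \text{ in }\Omega,\qquad u+t\,A\nabla u\cdot\mathbf n=f\ \text{ on }\partial\Omega .
$$
Then $P_t=(I+t\mathcal N)^{-1}$, where $\mathcal N$ is the Dirichlet-to-Neumann operator. The form of $\mathcal N$ is the trace of $\int_\Omega A\nabla u\cdot\nabla u$, so it is a Dirichlet form. Hence $P_t$ is a reversible kernel for normalized surface measure. Condition (F1) follows from the spectral theorem, and (F2) from
$$
P_t=\Bigl(\frac{t'}t I+\Bigl(1-\frac{t'}t\Bigr)P_t\Bigr)P_{t'},\qquad t'<t .
$$
So Theorems \ref{T1} and \ref{T2} apply to weights on $\partial\Omega$ whose constants are measured by Robin averages. The bounds are independent of the dimension, the domain and the ellipticity of $A$.

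\subsection{Product spaces}
On a finite product of standard probability spaces, let $P_t$ resample each coordinate independently with probability $1-e^{-t}$. Hypercontractivity of this semigroup degenerates when the factors have small atoms, but our estimates are uniform. Suppose that $P_t(w^2)\le K^2(P_tw)^2$ for all $t$. Then $\|w\|_s\le C\|w\|_2$ for some $s>2$, with $s$ and $C$ depending only on $K$. If $K^2\le4/3$, every $s<1+K/\sqrt{K^2-1}$ is allowed, with $C=C(K,s)$.

\section{Proofs.}

We write $\osc=\osc_{r,p}$, $k=k_{r,p}$ and $\nu(g)=\int g\,d\nu$.

\subsection{Proof of Lemma \ref{trunc}}\label{s:trunc}
Let $\xi$ have law $\nu$, and suppose first that $\xi$ is bounded. Put $\chi=\xi-T(\xi)$ and $\xi_\theta=T(\xi)+\theta\chi$ for $0\le\theta\le1$, and let $N_\theta$ correspond to the law of $\xi_\theta$. Then
$$
\partial_\theta N_\theta(z)=\frac{\EE(\chi e^{z\xi_\theta})}{\EE e^{z\xi_\theta}} .
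$$
The $z$-derivative of this expression is the covariance of $\chi$ and $\xi_\theta$ under the measure tilted by $e^{z\xi_\theta}$. It is nonnegative, because both are nondecreasing functions of $\xi$. The oscillation is the mean of $N_\theta'$ over $[r,p]$, so it is nondecreasing in $\theta$.

In general, apply this to $\xi$ truncated at $\pm n$. The integrals of functions from $V$ converge as $n\to\infty$ by dominated convergence. \qed

\subsection{The Bellman function}
Fix $p<s<q$ and define
$$
E(x)=\int_0^xe^{pb+r(x-b)}\,db,\qquad H(x)=q\int_0^xE(b)\,db,\qquad \psi=H-E .
$$
These functions belong to $V$. The function $E(x)$ has the sign of $x$, so $H\ge0$. Moreover,
\begin{equation}\label{E}
E'=rE+e^{px},\qquad E(-x)=-e^{-(p+r)x}E(x),\qquad \int_0^\infty E(x)e^{-zx}dx=\frac1{(z-r)(z-p)}
\end{equation}
for $z>p$. For a law $\nu$ put
$$
F_\nu(a)=\int\psi(x-a)\,d\nu(x).
$$
This function depends only on the restriction of $\nu$ to $V$. For $c\in\R$ and $0\le\sigma\le1$ let
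$$
\mu_{c,\sigma}=\sigma\delta_c+(1-\sigma)\,qe^{-q(x-c)}\mathbf 1_{x>c}\,dx .
$$
These are the laws of the logarithms of the one-dimensional extremal weights of \cite{V1,V2,BR}. If $\sigma<1$, then $\mu_{c,\sigma}$ is a shifted exponential law truncated from below at $c$.

\begin{lemma}\label{param}
Let $\nu$ have compact support and $\osc(\nu)\le k(q)$. There is a unique pair $(c,\sigma)$ such that $\nu$ and $\mu_{c,\sigma}$ agree on $V$. We have
\begin{equation}\label{F}
F_\nu(a)=H(c-a)-\sigma E(c-a).
\end{equation}
This function vanishes at $c$ and is strictly increasing on $[c,\infty)$. If $\osc(\nu)\le\osc(\mu_{0,\sigma_0})$, then $\sigma\ge\sigma_0$.
\end{lemma}

\begin{proof}
The number $\osc(\mu_{c,\sigma})$ is independent of $c$ and continuous in $\sigma$. It equals $k(q)$ at $\sigma=0$ and $0$ at $\sigma=1$. So we can choose $\sigma$ to match $\osc(\nu)$, and under the last hypothesis we can choose it in $[\sigma_0,1]$. Then we choose $c$ to match $N_\nu(r)$.

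Since $\psi=H-H'/q$, we have $\int_0^\infty\psi(y+x)\,qe^{-qx}dx=H(y)$, which gives \eqref{F}. By \eqref{E},
$$
(H-\sigma E)'(x)=(q-\sigma r)E(x)-\sigma e^{px}<0\qquad\text{for }x<0 .
$$
Hence $F_\nu$ is strictly increasing on $[c,\infty)$. So $c$ is the largest zero of $F_\nu$, and $\sigma=F_\nu'(c)$. This proves uniqueness.
\end{proof}

We call $(c,\sigma)$ the \emph{parameters} of $\nu$. Define
$$
L_c(x)=\int_{-\infty}^ce^{sa}\psi(x-a)\,da,\qquad
B(\nu)=\nu(L_c)=\int_{-\infty}^ce^{sa}F_\nu(a)\,da .
$$
The integrals converge because $s>p$, and $L_c\in V$. From \eqref{E} and \eqref{F},
\begin{equation}\label{B}
B(\nu)=\frac{e^{sc}(q/s-\sigma)}{(s-r)(s-p)}=\kappa\int e^{sx}\,d\mu_{c,\sigma}(x),\qquad
\kappa=\frac{q-s}{s(s-r)(s-p)}>0 .
\end{equation}
Thus $B/\kappa$ is the usual Bellman function of the interval, and $L_c$ is the tangent plane of $B$. The next lemma is the precise form of \eqref{idea}.

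\begin{lemma}[Monotonicity of the gradient]\label{key}
Let $\nu$ and $\nu'$ have parameters $(c,\sigma)$ and $(c',\sigma')$. Suppose that either
\begin{enumerate}
\item[(i)] $s\ge p+r$, or
\item[(ii)] $r=1$, $s<p+1$, and $\sigma,\sigma'\ge\sigma_0:=q(p+1-s)/p$.
\end{enumerate}
Then $(\nu-\nu')(L_c-L_{c'})\le0$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\Delta=c-c'\ge0$. The quantity to be estimated is $e^{sc'}D$, where
$$
D=\int_{c'}^ce^{s(a-c')}\bigl(F_\nu(a)-F_{\nu'}(a)\bigr)\,da .
$$
Let $J(x)=(e^{sx}-1)/s$. By \eqref{F}, the second identity in \eqref{E} and Fubini's theorem,
\begin{align*}
\int_{c'}^ce^{s(a-c')}F_\nu(a)\,da&=\int_0^\Delta E(b)\bigl[qJ(\Delta-b)-\sigma e^{s(\Delta-b)}\bigr]db,\\
\int_{c'}^ce^{s(a-c')}F_{\nu'}(a)\,da&=\int_0^\Delta E(b)\,e^{(s-p-r)b}\bigl[qJ(\Delta-b)+\sigma'\bigr]db .
\end{align*}
We subtract and drop the term with $\sigma'$:
\begin{equation}\label{D}
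D\le\int_0^\Delta E(b)\Bigl[q\bigl(1-e^{(s-p-r)b}\bigr)J(\Delta-b)-\sigma e^{s(\Delta-b)}\Bigr]db .
\end{equation}
In case (i) the integrand is nonpositive.

In case (ii) we use $J(x)\le e^{sx}/s$ in \eqref{D} and obtain
$$
e^{-s\Delta}D\le\int_0^\Delta E(b)e^{-sb}\Bigl[\frac qs\bigl(1-e^{(s-p-1)b}\bigr)-\sigma_0\Bigr]db .
$$
By \eqref{E}, the same integral over $(0,\infty)$ equals
$$
\frac{q/s-\sigma_0}{(s-1)(s-p)}-\frac{q}{sp}=0 .
$$
The bracket is increasing in $b$, so the integrand is first negative and then positive. Hence its integral over $(0,\Delta)$ is nonpositive.
\end{proof}

\begin{proposition}\label{prop}
Let $(P_t)$ be a reversible flow and $p<s<q$. Then \eqref{main} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $s\ge p+r$ and $[w]_{r,p}\le k(q)$;
\item[(ii)] $r=1$, $s<p+1$, $\sigma_0\le1$ and $[w]_{1,p}\le\osc(\mu_{0,\sigma_0})$.
\end{enumerate}
\end{proposition}

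\begin{proof}
By Lemma \ref{trunc}, we have $[w]_{r,p}\le k(q)$ in both cases, and the hypotheses pass to truncations of $w$. By Fatou's lemma and dominated convergence we may therefore assume that $|\log w|\le n$.

Let $\mathcal K\subset V^*$ consist of the restrictions to $V$ of the laws on $[-n,n]$ whose oscillation is at most $[w]_{r,p}$. This set is compact, and by Lemma \ref{param} we may apply Lemma \ref{key} to any two of its points. The parameters are bounded on $\mathcal K$, since $c=N_\nu(r)-N_{\mu_{0,\sigma}}(r)$. By uniqueness they are continuous on $\mathcal K$, and so is $B$. Fix a norm $|\cdot|$ on $V^*$.

\emph{Step 1.} There is a constant $C$, which may depend on $n$, such that
\begin{equation}\label{taylor}
B(\nu')-B(\nu)\ge(\nu'-\nu)(L_c)-C|c'-c|\,|\nu'-\nu|,\qquad \nu,\nu'\in\mathcal K .
\end{equation}
Indeed,
$$
B(\nu')-B(\nu)-(\nu'-\nu)(L_c)=\int_c^{c'}e^{sa}F_{\nu'}(a)\,da,
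$$
and $|F_{\nu'}(a)-F_\nu(a)|\le C|\nu'-\nu|$ for $a$ between $c$ and $c'$. If $c\le a\le c'$, then $F_\nu(a)\ge0$, so $F_{\nu'}(a)\ge-C|\nu'-\nu|$. If $c'\le a\le c$, then $F_{\nu'}(a)\le F_{\nu'}(c)\le C|\nu'-\nu|$, because $F_\nu(c)=0$. This proves \eqref{taylor}.

\emph{Step 2.} The function $I(t)=\int B(\nu_{t,x})\,dm(x)$ is nondecreasing.

Let $c_t(x)$ be the first parameter of $\nu_{t,x}$. Suppose that $P_{t'}=RP_t$ with $R$ reversible, so that $\nu_{t',x}=\int\nu_{t,y}\,R(x,dy)$. By reversibility and Lemma \ref{key},
\begin{align*}
\int(\nu_{t',x}-\nu_{t,x})(L_{c_t(x)})\,dm(x)
&=\iint(\nu_{t,y}-\nu_{t,x})(L_{c_t(x)})\,R(x,dy)\,dm(x)\\
&=-\frac12\iint(\nu_{t,x}-\nu_{t,y})(L_{c_t(x)}-L_{c_t(y)})\,R(x,dy)\,dm(x)\ge0 .
\end{align*}
Take a partition $(t_j)$ of an interval $[t,t']$ as in (F2). By \eqref{taylor} and the Cauchy--Schwarz inequality,
$$
I(t')-I(t)\ge-C\max_j\|c_{t_{j+1}}-c_{t_j}\|_{L^2(m)}\sum_j\|\nu_{t_{j+1},\cdot}-\nu_{t_j,\cdot}\|_{L^2(m;V^*)} .
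$$
By (F1), the sum is bounded independently of the partition. Since $c$ is continuous on $\mathcal K$, the map $t\mapsto c_t$ is continuous into $L^2(m)$. So the maximum tends to zero with the mesh, and $I(t')\ge I(t)$.

\emph{Step 3.} Let $\bar\nu$ be the law of $\log w$ under $m$. By (F1), $\nu_{t,x}$ converges in measure to $\delta_{\log w(x)}$ as $t\to0$ and to $\bar\nu$ as $t\to\infty$. In particular $\bar\nu\in\mathcal K$. Let $(c,\sigma)$ be its parameters and $\mu=\mu_{c,\sigma}$. By \eqref{B} and Step 2,
$$
\kappa\int w^s\,dm=\lim_{t\to0}I(t)\le\lim_{t\to\infty}I(t)=\kappa\int e^{sx}\,d\mu(x).
$$
Also $\log\|w\|_p=N_\mu(p)$, since $\bar\nu$ and $\mu$ agree on $V$. We now apply Lemma \ref{trunc} to the exponential law, with the pair of exponents $(p,s)$:
$$
\log\frac{\|w\|_s}{\|w\|_p}\le(s-p)\osc_{p,s}(\mu)\le(s-p)\,k_{p,s}(q)=\log\frac{(1-p/q)^{1/p}}{(1-s/q)^{1/s}} .
$$
This is \eqref{main}.
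\end{proof}

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C}}
The inequality is case (i) of Proposition \ref{prop}. For sharpness we use widely separated time scales, in the spirit of the homogenization in \cite{StZ}.

First we note that, for compactly supported $\nu$,
\begin{equation}\label{neg}
F_\nu(a)<0\ \text{ for some }a\quad\Longrightarrow\quad\osc(\nu)<k(q).
\end{equation}
Indeed, a law with oscillation exactly $k(q)$ has $\sigma=0$, so $F\ge0$ by \eqref{F}. The laws $\theta\nu+(1-\theta)\delta_a$, $0<\theta\le1$, have $F(a)<0$. Their oscillation is therefore never equal to $k(q)$. It is continuous in $\theta$ and tends to $0$ as $\theta\to0$, and \eqref{neg} follows.

Fix $q'>q$. By \eqref{E}, the function
$$
\psi'(x)=e^{px}\Bigl((q-r)\int_0^xe^{-(p-r)b}\,db-1\Bigr)
$$
changes sign once on $(0,\infty)$, from negative to positive, and
$$
\int_0^\infty\psi'(x)e^{-q'x}\,dx=\frac{q-q'}{(q'-r)(q'-p)}<0 .
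$$
Hence, if $h>0$ is small enough,
\begin{equation}\label{disc}
\int_0^b\psi'(x)\,e^{-q'h\lfloor x/h\rfloor}\,dx<0\qquad\text{for all }b>0 .
\end{equation}

Let $X=\{0,\dots,N\}$, with $m(\{j,\dots,N\})=e^{-q'hj}$ and $w(j)=e^{hj}$. Let $\nu_j$ be the law of $\log w$ conditioned on $\{j,\dots,N\}$. For $j<N$, the number $F_{\nu_{j+1}}(hj)$ is the integral in \eqref{disc} with $b=(N-j)h$. By \eqref{neg}, every convex combination of $\delta_{hj}$ and $\nu_{j+1}$ has oscillation less than $k(q)$.

Let $\Pi_j$ average a function over $\{j,\dots,N\}$ and leave it unchanged elsewhere. These kernels are reversible, and $\Pi_i\Pi_j=\Pi_{\min(i,j)}$. For $\Lambda>1$ consider the reversible semigroup
$$
P_t=\exp\Bigl(t\sum_{j=0}^{N-1}\Lambda^j(\Pi_j-I)\Bigr)=\prod_{j=0}^{N-1}\Bigl(e^{-\Lambda^jt}I+(1-e^{-\Lambda^jt})\Pi_j\Bigr).
$$
For each $t$, at most one of the numbers $\Lambda^jt$ lies in $[\Lambda^{-1/2},\Lambda^{1/2})$. So, uniformly in $t$ as $\Lambda\to\infty$, the kernel $P_t$ is within $o(1)$ of $\theta\Pi_{j+1}+(1-\theta)\Pi_j$ for some $j<N$ and $\theta\in[0,1]$. Under a row of this last kernel, the law of $\log w$ is a point mass or a convex combination of $\delta_{hj}$ and $\nu_{j+1}$. By compactness, $[w]_{r,p}\le k(q)$ for large $\Lambda$.

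Now let $N\to\infty$, then $h\to0$, and then $q'\downarrow q$. The norms $\|w\|_z$ converge to those of $x^{-1/q}$ on $(0,1)$ for $z<q$, and they tend to infinity for $z\ge q$. This completes the proof of Theorem \ref{T1}.

Part (b) of Corollary \ref{C} is the case $r=p=0$, $q=1$. For part (a), take $(r,p)=(0,1)$ and $q=1/(1-\gamma)$, so that $k_{0,1}(q)=\gamma-1-\log\gamma=\log Q$. Take logarithms in \eqref{main}, divide by $s-1$, and let $s\downarrow1$. This gives
$$
\int w\log w\,dm\le k_{1,1}(q)=\frac1\gamma-1+\log\gamma ,
$$
and the examples above approach equality. Finally, $1/\gamma=eQe^{-\gamma}$, and $\gamma\to0$ as $Q\to\infty$. \qed

\subsection{Proof of Theorem \ref{T2}}
Here $r=1$. By \eqref{k}, the condition $[w]_{RH_p}\le K$ is the same as $[w]_{1,p}\le k(q(p,K))$.

\subsubsection{The estimate}
If $p+1\le s<q_*$, then $q_*=q(p,K)$ and Theorem \ref{T1} applies. So let $p<s<\min\{p+1,q_*\}$. By the definitions of $K_p$ and $q_*$,
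\begin{equation}\label{Ks}
K^p<\frac{p^p}{s^{p-1}}\quad(p>1),\qquad\quad K<1-\log s\quad(p=1).
\end{equation}
We treat $q$ as a free parameter and let $q\downarrow s$. Then $\sigma_0\to s(p+1-s)/p\in(0,1)$, and
$$
\int e^x\,d\mu_{0,\sigma_0}=\frac{q-\sigma_0}{q-1}\to\frac sp .
$$
Similarly,
$$
\int e^{px}d\mu_{0,\sigma_0}=\frac{q-p\sigma_0}{q-p}\to s\quad(p>1),\qquad
\int xe^x\,d\mu_{0,\sigma_0}=\frac{(1-\sigma_0)q}{(q-1)^2}\to s\quad(p=1).
$$
Hence $\osc(\mu_{0,\sigma_0})$ tends to $\frac1{p-1}\log(p^p/s^{p-1})$ if $p>1$, and to $1-\log s$ if $p=1$. By \eqref{Ks}, case (ii) of Proposition \ref{prop} applies with some $q>s$ that depends only on $p$, $K$ and $s$.

\subsubsection{Sharpness}
For $K\le K_p$ sharpness is part of Theorem \ref{T1}. The class grows with $K$, and $q_*$ is continuous in $K$. So it suffices to treat the case $p<q_*<p+1$. Fix $s>q_*$ and $s'\in(p,q_*)$.

Put $\Phi(x)=x^p$ and $\Psi(x)=K^px^p$ if $p>1$. Put $\Phi(x)=x\log x$ and $\Psi(x)=x\log x+Kx$ if $p=1$. The \emph{state} of a point at time $t$ is the value there of $(P_tw,P_t\Phi(w))$. We need all states to stay on or below the graph of the convex function $\Psi$. For this it is enough that each lies on or below one of the tangent lines $T_x(\xi)=\Psi(x)+\Psi'(x)(\xi-x)$.

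Let $\tau=p/q_*<1$. Then $K^p=p\tau^{p-1}$ if $p>1$, and $K=1+\log\tau$ if $p=1$. A direct computation gives
\begin{equation}\label{gaps}
\Psi(0)-T_x(0)=d\,x^p,\qquad T_x(\tau x)-\Phi(\tau x)=\beta_*d\,x^p,\qquad \beta_*=\frac{p+1}{q_*}-1>0,
\end{equation}
where $d=(p-1)K^p$ if $p>1$ and $d=1$ if $p=1$. Note that $1-\tau+\beta_*=1/q_*$.

Choose $0<\beta<\beta'<\beta_*$ with $s(1-\tau+\beta)>1$. For small $h>0$ put $a=1-(1-\tau)h$ and $\rho=a(1-\beta h)$. Expanding to first order in $h$, we can fix $h$ so that
\begin{equation}\label{h}
\rho^s<1-h<\rho^{s'},\qquad \beta'\le(1-\beta'h)\beta_*,\qquad \beta'h\le\tfrac12 .
\end{equation}
Then fix an integer $M$ so large that $b=\tau a^M$ satisfies $2b/a\le1-\beta/\beta'$.

\emph{The space and the weight.} Let $X=\{0,\dots,N+M\}\cup\{z\}$. Give $z$ mass $1$, and give $C_j=\{0,\dots,j\}$ mass $\eta(1-h)^{N-j}$, where $\eta>0$ is small. The normalization of the measure does not affect the construction. For $j\ge1$, the point $j$ carries the fraction $h$ of the mass of $C_j$. Let $x_j=\rho^{j-N}$ for $j\le N$ and $x_j=a^{j-N}$ for $j\ge N$, and set
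$$
w(0)=x_0,\qquad w(j+1)=\tau x_j,\qquad w(z)=b .
$$
By \eqref{h}, $\sum_jm(j)(1+w(j)^{s'})\le C\eta$, with $C$ independent of $N$. Every kernel $P$ that preserves $m$ satisfies $P(z,j)\le m(j)$. So, whatever the flow is, the state of $z$ stays within $C\eta$ of $(b,\Phi(b))$. By \eqref{gaps} we can fix $\eta$, independently of $N$, so that $m(C_{N+M})\le1$ and the state of $z$ always lies below $T_{x_{N+M}}$ and has first coordinate at most $2b$.

\emph{The flow.} A \emph{move} on a set $A$ applies the kernels $(1-\theta)I+\theta\Pi_A$, where $\Pi_A$ averages over $A$ and fixes the other points, and $\theta$ increases linearly from $0$ to some value in $[0,1]$. A finite sequence of moves that ends with complete averaging over $X$ is a reversible flow.

We proceed by induction on $j$. Suppose that all points of $C_j$ have a common state, on or below the graph of $\Psi$, with first coordinate $x=x_j$, and that the points $j+1,j+2,\dots$ have not been touched.

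First we average completely over $C_{j+1}$. During this move the states lie on the segment from the state of $C_j$ to $(\tau x,\Phi(\tau x))$, so they stay on or below $T_x$. At the end, the common state of $C_{j+1}$ has first coordinate $ax$. By \eqref{gaps} it lies at least $h\beta_*d\,x^p$ below $T_x$. If $j\ge N$, the inductive step is complete.

If $j<N$, we make a second move, on $C_{j+1}\cup\{z\}$. We stop when the first coordinate of $C_{j+1}$ has fallen from $ax$ to $\rho x$. Since $x\ge1$, the state of $C_{j+1}$ travels a fraction
$$
\vartheta\le\frac{\beta h}{1-2b/a}\le\beta'h
$$
of the way to the state of $z$. Such a fraction can be reached, because $\beta'h\le1/2$ and $m(C_{j+1})\le m(z)$. The function $\Psi-T_x$ decreases on $[0,x]$, so the state of $z$ lies at most $d\,x^p$ above $T_x$. Throughout the move, the height of the state of $C_{j+1}$ above $T_x$ is therefore at most
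$$
\bigl(\vartheta-(1-\vartheta)h\beta_*\bigr)d\,x^p\le0,
$$
by \eqref{h}. This completes the inductive step.

At the end we average over $X$. The two remaining states lie on or below $T_{x_{N+M}}$, and so does the segment between them. Hence $[w]_{RH_p}\le K$. As $N\to\infty$, the total mass and $\|w\|_p$ stay bounded, while
$$
m(0)\,w(0)^s=\eta\Bigl(\frac{1-h}{\rho^s}\Bigr)^N\to\infty .
$$
This proves Theorem \ref{T2}. \qed

\subsection{Proof of Theorem \ref{T3}}
A stopping time argument usually fails in the presence of jumps, because the martingale can jump over the chosen level. We use the identity $P_{2t}=P_tP_t$ to show that, with probability bounded below, it lands near that level.

By Lemma \ref{trunc} we may assume that $\log w$ is bounded, and then that $\int w\,dm=1$. Let $\Theta(x)=(x^p-1)_+$ if $p>1$, and $\Theta(x)=x\log^+x$ if $p=1$. This function is convex and nondecreasing, and it vanishes on $[0,1]$. With $A=K^p+1$, the hypothesis gives
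\begin{equation}\label{Theta}
\int\Theta\Bigl(\frac{w(y)}{P_tw(x)}\Bigr)P_t(x,dy)\le A\quad\text{for a.e. }x,\qquad\quad\int\Theta(w)\,dm\le A .
\end{equation}
The second inequality follows from the first by letting $t\to\infty$. Fix $L>1$ with $\Theta(L)\ge4AL$.

\emph{Step 1.} Fix $t$ and $y$, and consider $\xi=P_tw/P_{2t}w(y)$ as a random variable under $P_t(y,\cdot)$. For almost every $y$ we have $\EE\xi=1$. Also $\EE\Theta(\xi)\le A$, by Jensen's inequality and \eqref{Theta} at time $2t$. Since $\Theta(x)/x$ is nondecreasing, $\EE(\xi;\xi>L)\le1/4$. As $\EE(\xi;\xi<1/2)\le1/2$, we get
\begin{equation}\label{PZ}
\PP\bigl(\tfrac12\le\xi\le L\bigr)\ge\frac1{4L}.
\end{equation}

\emph{Step 2.} Let $\lambda\ge1$. By (F1), the function $P_tw(y)$ has a version that is continuous in $t>0$ for almost every $y$. Along suitable sequences $t\to0$ and $t\to\infty$, it converges almost everywhere to $w(y)$ and to $1$. So for almost every $y$ with $w(y)>3\lambda$ there is a rational $t>0$ such that
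$$
2\lambda<P_{2t}w(y)<3\lambda .
$$
Fix rationals $t_1>\dots>t_N>0$, and let $Y$ be the set of those $y$ for which one of them has this property.

Let $Z_0,Z_{t_N},\dots,Z_{t_1}$ be the stationary Markov chain of the semigroup at these times. By reversibility, the reversed chain has the same transition kernels. Hence, as in Rota's construction \cite{Ro},
$$
M_j:=P_{t_j}w(Z_{t_j})=\EE\bigl(w(Z_0)\mid Z_{t_1},\dots,Z_{t_j}\bigr).
$$
Let $S$ be the event that $\lambda\le M_j\le3L\lambda$ for some $j$. By \eqref{PZ}, $\PP(S\mid Z_0=y)\ge1/(4L)$ for almost every $y\in Y$. We split $S$ according to the first such $j$ and use \eqref{Theta} at time $t_j$:
$$
\frac1{4L}\int_Y\Theta\Bigl(\frac w{3L\lambda}\Bigr)dm\le\EE\Bigl(\Theta\Bigl(\frac{w(Z_0)}{3L\lambda}\Bigr);S\Bigr)\le A\,\PP(S).
$$
The same splitting gives
$$
\lambda\PP(S)\le\EE(w(Z_0);S)\le\frac\lambda2\,\PP(S)+\int_{\{w>\lambda/2\}}w\,dm .
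$$
The function $\Theta(w/(3L\lambda))$ vanishes unless $w>3\lambda$. Letting the finite set of times increase to all positive rationals, we conclude that
\begin{equation}\label{level}
\int\Theta\Bigl(\frac w{3L\lambda}\Bigr)dm\le\frac{8AL}\lambda\int_{\{w>\lambda/2\}}w\,dm,\qquad\lambda\ge1 .
\end{equation}

\emph{Step 3.} For $0<\lambda<1$, the left-hand side of \eqref{level} is at most $\lambda^{-p}(A+1+\log(1/\lambda))$, by \eqref{Theta}. Let $s>p$, multiply by $\lambda^{s-1}$, and integrate over $(0,\infty)$. With $D_s=\int_1^\infty\Theta(x)x^{-s-1}dx$ we obtain
$$
\frac{D_s}{(3L)^s}\int w^s\,dm\le\frac{2^{s+2}AL}{s-1}\int w^s\,dm+C(p,A,s).
$$
Here $D_s=p/(s(s-p))$ if $p>1$, and $D_s=(s-1)^{-2}$ if $p=1$. In both cases $(s-1)D_s\to\infty$ as $s\downarrow p$. So for some $s>p$, depending only on $p$ and $K$, the first term on the right is at most half of the left-hand side. It is finite because $w$ is bounded, so it can be absorbed. \qed

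\begin{thebibliography}{99}

\bibitem{AS} S. Aida and D. Stroock, \emph{Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities}, Math. Res. Lett. 1 (1994), 75--86.

\bibitem{BBL} R. Ba\~nuelos, K. Bogdan and T. Luks, \emph{Hardy--Stein identities and square functions for semigroups}, J. London Math. Soc. 94 (2016), 462--478.

\bibitem{BR} O. Beznosova and A. Reznikov, \emph{Sharp estimates involving $A_\infty$ and $L\log L$ constants, and their applications to PDE}, arXiv:1107.1885.

\bibitem{Bo} B. Bojarski, \emph{Remarks on the stability of reverse H\"older inequalities and quasiconformal mappings}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 89--94.

\bibitem{BL} A. Bonami and D. L\'epingle, \emph{Fonction maximale et variation quadratique des martingales en pr\'esence d'un poids}, S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math. 721, Springer, 1979.

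\bibitem{DS} L. D'Apuzzo and C. Sbordone, \emph{Reverse H\"older inequalities: a sharp result}, Rend. Mat. Appl. 10 (1990), 357--366.

\bibitem{DM} C. Dol\'eans-Dade and P.-A. Meyer, \emph{In\'egalit\'es de normes avec poids}, S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math. 721, Springer, 1979.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{G} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973), 265--277.

\bibitem{JM} M. Junge and T. Mei, \emph{BMO spaces associated with semigroups of operators}, Math. Ann. 352 (2012), 691--743.

\bibitem{Ko} A. A. Korenovskii, \emph{The exact continuation of a reverse H\"older inequality and Muckenhoupt's conditions}, Math. Notes 52 (1992), 1192--1201.

\bibitem{RVV} A. Reznikov, V. Vasyunin and A. Volberg, \emph{An observation: cut-off of the weight $w$ does not increase the $A_{p_1,p_2}$-``norm'' of $w$}, preprint, 2010.

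\bibitem{Ro} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. 68 (1962), 95--102.

\bibitem{SV1} L. Slavin and V. Vasyunin, \emph{Sharp results in the integral-form John--Nirenberg inequality}, Trans. Amer. Math. Soc. 363 (2011), 4135--4169.

\bibitem{SV2} L. Slavin and V. Vasyunin, \emph{Inequalities for BMO on $\alpha$-trees}, Int. Math. Res. Not. 2016, no. 13, 4078--4102.

\bibitem{SZ} L. Slavin and P. Zatitskii, \emph{Dimension-free estimates for semigroup BMO and $A_p$}, Indiana Univ. Math. J. 70 (2021), 2677--2692.

\bibitem{StZ} D. Stolyarov and P. Zatitskiy, \emph{Sharp transference principle for BMO and $A_p$}, J. Funct. Anal. 281 (2021).

\bibitem{V1} V. Vasyunin, \emph{The sharp constant in the reverse H\"older inequality for Muckenhoupt weights}, St. Petersburg Math. J. 15 (2004), 49--79.

\bibitem{V2} V. Vasyunin, \emph{Mutual estimates of $L^p$-norms and the Bellman function}, Zap. Nauchn. Sem. POMI 355 (2008), 81--138.

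\bibitem{X} X. Xie, \emph{The John--Nirenberg inequality is dimension-free}, arXiv:2612.49131.

\end{thebibliography}

\end{document}
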